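\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\calG{\mathcal{G}}
\newcommand\calK{\mathcal{K}}
\newcommand\calH{\mathcal{H}}
\newcommand\gra{\mathfrak{a}}
\newcommand\hatg{\widehat{g}}
\newcommand\hatA{\widehat{A}}
\newcommand\hatW{\widehat{W}}
\newcommand\Lam{\Lambda}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\title[Cartan decomposition via the spectral theorem]{Cartan decomposition for complex loop groups via the spectral theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Braverman--Kazhdan Cartan decomposition for holomorphic loop groups. It imitates the usual proof of the singular value decomposition: the required unitary loop is a matrix of eigenvectors of $\hatg\hatg^*$, regarded as a self-adjoint operator on the circle. No theory of holomorphic bundles and no factorization theorem is needed.
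\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{The group $G$}
Fix a connected complex reductive group $G$ with a maximal compact subgroup $K$. We realize $G$ as a closed algebraic subgroup of $GL(n)$, stable under the conjugate transpose $g\mapsto g^*$, with $K=G\cap U(n)$. Fix also a $*$-stable maximal torus $T$, with Weyl group $W$, and a set of positive roots. Put
\begin{gather*}
\gra=\{x\in \operatorname{Lie}(T)\mid x^*=x\},\qquad
\Lam=\{x\in\gra\mid e^{2\pi i x}=1\},\\
C=\{x\in\gra\mid 0\le\alpha(x)\le 1\ \text{for all positive roots }\alpha\}.
\end{gather*}
Thus $\Lam$ is the coweight lattice of $T$ and $C$ is the fundamental alcove. For $q>0$ we write $q^x=\exp(x\log q)$.

\subsection{Holomorphic loops}
The holomorphic maps $\CC^*\to G$ form a group $LG_{hol}$. Its extension by loop rotations, $\calG_{hol}=LG_{hol}\rtimes\CC^*$, has the product\footnote{The substitution $z\mapsto z^{-1}$ turns this into the opposite convention and does not affect any statement below.}
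$$
(g,q)(g',q')=(g(z)g'(qz),qq').
$$
We identify $g$ with $(g,1)$ and put $\varpi(g,q)=q$. The formulas
$$
g^*(z)=g(1/\bar z)^*,\qquad (1,q)^*=(1,\bar q)
$$
define an anti-involution of $\calG_{hol}$. Set
$$
\calK_{hol}=\{\hatg\in\calG_{hol}\mid \hatg\hatg^*=1\},\qquad
\calG^+_{hol}=\calK_{hol}\cup\{\hatg\in\calG_{hol}\mid |\varpi(\hatg)|>1\}.
$$
By the identity theorem, $(k,q)\in\calK_{hol}$ if and only if $|q|=1$ and $k(S^1)\subset K$.

\subsection{The decomposition}
Let
$$
\hatA^+=\{1\}\cup\{(q^x,q)\mid q>1,\ x\in C\}.
$$
In terms of $a=q^x$, the condition $x\in C$ says that $a$ is dominant and $\alpha(a)\le q$ for all positive roots. So this is the set $\hatA^+$ of \cite{BK}, intersected with $\calG^+_{hol}$. The purpose of this note is to give a simple proof of the following theorem of Braverman and Kazhdan \cite[Theorem 1.4]{BK}.

\begin{Thm}\label{T:main}
For every connected reductive $G$ the following hold.
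\begin{enumerate}
\item $\calG^+_{hol}=\calK_{hol}\hatA^+\calK_{hol}$.
\item Let $q_1,q_2>1$ and $x_1,x_2\in\gra$. Then $(q_1^{x_1},q_1)$ and $(q_2^{x_2},q_2)$ belong to the same $\calK_{hol}$-double coset if and only if $q_1=q_2$ and $x_2\in Wx_1+\Lam$.
\end{enumerate}
In particular, whenever $C$ is a fundamental domain for $\hatW=W\ltimes\Lam$, that is, whenever $G$ is simply connected, the map
\begin{equation}\label{E:bij}
\hatA^+\to\calK_{hol}\backslash\calG^+_{hol}/\calK_{hol}
\end{equation}
is bijective. For arbitrary $G$ it is bijective once $C$ is replaced by a set of representatives for the $\hatW$-orbits in $\gra$.
\end{Thm}

\subsection{Remarks}\label{SS:rem}
1) In \cite{BK} the map \eqref{E:bij} is said to be bijective for all $G$, on the understanding that $\hatA^+$ is a fundamental domain for $\hatW$. This needs the correction made above. If $G$ is not simply connected, then $C$ contains a non-zero $\lambda\in\Lam$ (by Section \ref{SS:facts}(b)), and the unitary loop $z^\lambda$ conjugates $(q^\lambda,q)$ to $(1,q)$.

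2) The proof in \cite{BK} attaches to $\hatg\hatg^*$ a $G$-bundle on an elliptic curve and shows that it is semi-stable and split, using \cite{At} and the theory of semi-stable principal bundles \cite{FMW}. A further argument with centralizers then makes the conjugating loop unitary. From that proof we keep only the formal passage from $\hatg$ to $\hatg\hatg^*$. An earlier unpublished proof by Etingof is mentioned in \cite{BK}; we have not seen it and cannot compare it with ours.

3) For $GL(n)$, part (1) can also be deduced, by repeated Schwarz reflection, from Wu's factorization of flat Hermitian metrics on an annulus \cite[Theorem 1.2]{Wu}. That route depends on solving a non-linear Dirichlet problem and on boundary regularity (see also \cite{Do}, and \cite{WM} for the disc). In the proof below the only analytic tools are the spectral theorem and Laurent series.

4) The devices we use are classical. The construction of a unitary loop from a wandering subspace goes back to Halmos \cite{Ha}, and it underlies the Grassmannian model in \cite[Chapter 8]{PS}. Cutting the spectrum along a geometric progression is standard for $q$-commuting operators; see \cite[Section 2]{CSS}. Cancelling a monodromy by means of its logarithm is Floquet's trick, used also in \cite[Section 5]{Wu}. What makes the proof short is that $\hatg\hatg^*$ is visibly self-adjoint and that one of its spectral subspaces is wandering.

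\subsection{Organization of the paper}
Section \ref{S:fd} lists the textbook facts about $G$ that we use. In Section \ref{S:op} we diagonalize $\hatg\hatg^*$ by a unitary loop in $GL(n)$. In Section \ref{S:proof} we move this loop into $G$ and deduce Theorem \ref{T:main}.

\section{Finite-dimensional preliminaries}\label{S:fd}

\subsection{Conjugacy classes in $K$}\label{SS:facts}
We use two standard facts; see \cite[IV.1, IV.2, V.7]{BD} and \cite[4.8]{Hu2}.

(a) Every element of $K$ is $K$-conjugate to $e^{2\pi i x}$ for some $x\in\gra$. The elements $e^{2\pi i x_1}$ and $e^{2\pi i x_2}$ are $K$-conjugate if and only if $x_2\in Wx_1+\Lam$.

(b) Let $Q^\vee\subset\Lam$ be the coroot lattice. Every orbit of $W\ltimes Q^\vee$ in $\gra$ meets $C$ exactly once, and $\Lam/Q^\vee\simeq\pi_1(G)$.

\smallskip
We also need a well-known form of Chevalley's theorem. All representations are algebraic and finite-dimensional.

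\begin{Lem}\label{L:chev}
There are a representation $(\rho,U)$ of $GL(n)$ and a vector $v\in U$ whose stabilizer is $G$.
\end{Lem}

\begin{proof}
By Chevalley's theorem \cite[11.2]{Hu1}, $G$ is the stabilizer of a line $L$ in some representation $U_0$ of $GL(n)$. As $G$ is reductive, there is a projection $v$ of $U_0$ onto $L$ commuting with $G$. Any element of $GL(n)$ commuting with $v$ preserves $L$, and so lies in $G$. Take $U=\operatorname{End}(U_0)$.
\end{proof}

\section{Loops and self-adjoint operators}\label{S:op}

Throughout this section $p>1$.

\subsection{Difference equations with constant coefficients}
We first solve the simplest equations involving the dilation $z\mapsto pz$.

\begin{Lem}\label{L:laurent}
Let $Y$ be a diagonalizable operator with real eigenvalues on a finite-dimensional space $U$. The holomorphic maps $w:\CC^*\to U$ satisfying $p^Yw(pz)=w(z)$ are exactly the maps
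$$
w(e^s)=e^{-sY}c\quad(s\in\CC),\qquad\text{where } c\in U,\ \ e^{2\pi i Y}c=c.
$$
\end{Lem}

\begin{proof}
We may assume that $U=\CC$ and $Y$ is a real number. On Laurent coefficients the equation reads $p^{Y+m}w_m=w_m$. So the solutions are the multiples of $z^{-Y}$ if $Y\in\ZZ$, and only $0$ otherwise.
\end{proof}

Applying this to the operator $Y(c)=yc-cx$ on $n\times n$ matrices, we get:

\begin{Cor}\label{C:int}
Let $x,y$ be Hermitian matrices. The holomorphic matrix functions $\ell$ on $\CC^*$ satisfying $p^y\ell(pz)=\ell(z)p^x$ are exactly the functions
$$
\ell(e^s)=e^{-sy}c\,e^{sx},\qquad\text{where } e^{2\pi i y}c=c\,e^{2\pi i x}.
$$
Here $c=\ell(1)$, and if $c$ is unitary then $\ell$ is unitary on $S^1$.
\end{Cor}

\subsection{Diagonalization in $GL(n)$}
Recall the spectral theorem \cite[Section VIII.3]{RS}: a self-adjoint operator $H$, possibly unbounded, can be written as $\int t\,dP(t)$ for a unique projection-valued measure $P$. For a bounded interval $I$, the range of $P(I)$ lies in the domain of $H$ and is $H$-invariant. If $\la Hf,f\ra>0$ for all non-zero $f$ in the domain, then $P((0,\infty))=1$.

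The next proposition is the heart of the proof.

\begin{Prop}\label{P:key}
Let $g:\CC^*\to GL(n)$ be holomorphic, and put $h(z)=g(z)g^*(pz)$. There exist a Hermitian matrix $y$ and a holomorphic map $u:\CC^*\to GL(n)$, unitary on $S^1$ and with $u(1)=1$, such that
\begin{equation}\label{E:eig}
h(z)u(pz)=u(z)p^y.
\end{equation}
\end{Prop}

\begin{proof}
\emph{The operator.} Let $\calH=L^2(S^1,\CC^n)$, where $S^1$ has total mass $1$. For $r>0$ let $D_r$ be the space of all $f=\sum f_mz^m\in\calH$ with $\sum r^{2m}|f_m|^2<\infty$. Multiplication by a holomorphic loop $b=\sum b_mz^m$ in $GL(n)$ preserves $D_r$, because $(r^mb_m)$ is summable and $\ell^1*\ell^2\subset\ell^2$. The same is true of $b^{-1}$, so $bD_r=D_r$.

The diagonal operator $Rf=\sum p^mf_mz^m$, with domain $D_p$, is self-adjoint. Multiplication by $g$ is bounded with bounded inverse, and its adjoint is multiplication by $g^*$. Hence
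$$
H=gRg^*,
$$
with domain $D_p$, is self-adjoint. Moreover $\la Hf,f\ra=\la Rg^*f,g^*f\ra>0$ for $f\ne0$. If $f$ is holomorphic on $\CC^*$, then $(Hf)(z)=h(z)f(pz)$.

\smallskip
\emph{A wandering subspace.} Let $P$ be the spectral measure of $H$ and let $E$ be the range of $P([1,p))$. Multiplication by $z$ is unitary and $z^{-1}Hz=pH$, so the range of $P([p^m,p^{m+1}))$ is $z^mE$. These intervals partition $(0,\infty)$, which gives the orthogonal decomposition
\begin{equation}\label{E:wander}
\calH=\bigoplus_{m\in\ZZ}z^mE.
\end{equation}
For $f,f'\in E$, the pointwise inner product $(f(z),f'(z))$ is an integrable function with Fourier coefficients $\la f,z^mf'\ra$. These vanish for $m\neq0$, so the function equals $\la f,f'\ra$ almost everywhere. Thus a finite orthonormal family in $E$ is orthonormal in $\CC^n$ at almost every point. In particular $\dim E\le n$, and $E$ has an orthonormal basis $u_1,\dots,u_d$ with $Hu_j=p^{y_j}u_j$, $0\le y_j<1$.

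\smallskip
\emph{The eigenvectors are holomorphic.} Let $f=u_j$. For every $r>0$,
$$
f\in D_r\iff Hf\in D_r\iff Rg^*f\in D_r\iff g^*f\in D_{pr}\iff f\in D_{pr}.
$$
Since $f\in D_1=\calH$, it follows that $f\in D_{p^m}$ for all $m\in\ZZ$. So the Laurent series of $f$ converges on all of $\CC^*$.

\smallskip
\emph{The loop.} Let $u$ be the $n\times d$ matrix with columns $u_j$, and let $y=\operatorname{diag}(y_j)$. Then \eqref{E:eig} holds, and $u^*u=1$ on $S^1$. Multiplication by $uu^*$ therefore fixes all the vectors $z^mu_j$, which form an orthonormal basis of $\calH$ by \eqref{E:wander}. So $uu^*=1$ on $S^1$ as well, and $d=n$. By the identity theorem $uu^*=1$ on $\CC^*$, so $u$ is invertible everywhere. Finally, replace $u$ by $u\,u(1)^{-1}$ and $y$ by $u(1)\,y\,u(1)^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

\subsection{}
As in \cite{BK}, put $\eta(\hatg)=\hatg\hatg^*$. The theorem follows formally from two lemmas.

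\begin{Lem}\label{L:exist}
Let $\hatg=(g,q)\in\calG_{hol}$ and suppose that $p=|q|^2>1$. Then $\eta(\hatg)$ is $\calK_{hol}$-conjugate to $(p^x,p)$ for some $x\in\gra$.
\end{Lem}

\begin{Lem}\label{L:unique}
Let $p>1$ and $x_1,x_2\in\gra$. Then $(p^{x_1},p)$ and $(p^{x_2},p)$ are $\calK_{hol}$-conjugate if and only if $x_2\in Wx_1+\Lam$.
\end{Lem}

\subsection{Proof of Lemma \ref{L:exist}}
We have $\eta(\hatg)=(h,p)$, where $h(z)=g(z)g^*(pz)\in G$. Take $u,y$ from Proposition \ref{P:key} and $\rho,v$ from Lemma \ref{L:chev}, and put $w(z)=\rho(u(z))^{-1}v$. Since $h(z)$ fixes $v$, equation \eqref{E:eig} gives
$$
\rho(p^y)w(pz)=\rho\bigl(u(z)^{-1}h(z)\bigr)v=w(z).
$$
The operator $Y=d\rho(y)$ is diagonalizable with real eigenvalues, because $y$ is conjugate to a real diagonal matrix and the weights of $\rho$ are integral. As $w(1)=v$, Lemma \ref{L:laurent} yields $w(e^s)=\rho(e^{-sy})v$. In other words,
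\begin{equation}\label{E:inG}
u(e^s)e^{-sy}\in G\qquad\text{for all } s\in\CC.
\end{equation}
Taking $s=-2\pi i$, we find that $e^{2\pi i y}\in G\cap U(n)=K$. By Section \ref{SS:facts}(a) there are $c\in K$ and $x\in\gra$ with $e^{2\pi i y}c=c\,e^{2\pi i x}$. Let $\ell$ be the corresponding loop from Corollary \ref{C:int}, and put $k=u\ell$. Then $k$ is unitary on $S^1$, and
$$
k(e^s)=\bigl(u(e^s)e^{-sy}\bigr)\,c\,e^{sx}
$$
lies in $G$ by \eqref{E:inG}. Hence $k\in\calK_{hol}$. Finally,
$$
h(z)k(pz)=u(z)p^y\ell(pz)=k(z)p^x,
$$
which says that $k^{-1}\eta(\hatg)k=(p^x,p)$. \qed

\subsection{Proof of Lemma \ref{L:unique}}
Loop rotations commute with both elements, so it suffices to conjugate by loops $k\in\calK_{hol}\cap LG_{hol}$. The relation $(p^{x_2},p)=k(p^{x_1},p)k^{-1}$ means that $p^{x_2}k(pz)=k(z)p^{x_1}$. By Corollary \ref{C:int}, the solutions in $\calK_{hol}$ are exactly the loops $k(e^s)=e^{-sx_2}c\,e^{sx_1}$ with $c\in K$ and $e^{2\pi i x_2}c=c\,e^{2\pi i x_1}$. By Section \ref{SS:facts}(a), such a $c$ exists if and only if $x_2\in Wx_1+\Lam$. \qed

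\subsection{Proof of Theorem \ref{T:main}}
Two elements $\hatg_1,\hatg_2$ belong to the same double coset if and only if $\eta(\hatg_1)$ and $\eta(\hatg_2)$ are $\calK_{hol}$-conjugate. Indeed, for $k\in\calK_{hol}$ the element $k'=\hatg_1^{-1}k^{-1}\hatg_2$ satisfies $k'k'^*=1$ precisely when $\eta(\hatg_2)=k\eta(\hatg_1)k^{-1}$.

The function $|\varpi|$ is constant on double cosets, and $\calK_{hol}$ is the only double coset in $\calG_{hol}^+$ on which it equals $1$. For $q>1$ and $p=q^2$ we have $\eta(q^x,q)=(p^x,p)$. So Lemma \ref{L:unique} gives (2), and Lemma \ref{L:exist} shows that every other double coset in $\calG^+_{hol}$ contains some $(q^x,q)$ with $q>1$ and $x\in\gra$. By (2) and Section \ref{SS:facts}(b) we may take $x\in C$, which proves (1). The assertions about \eqref{E:bij} follow from (1), (2) and Section \ref{SS:facts}(b). \qed

\begin{thebibliography}{99}

\bibitem{At} M.~F.~Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

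\bibitem{BK} A.~Braverman and D.~Kazhdan, \emph{Cartan decomposition for complex loop groups}, arXiv:1402.1369.

\bibitem{BD} T.~Br\"ocker and T.~tom Dieck, \emph{Representations of compact Lie groups}, Graduate Texts in Math. 98, Springer, 1985.

\bibitem{CSS} J.~Cimpri\v c, Yu.~Savchuk and K.~Schm\"udgen, \emph{On $q$-normal operators and quantum complex plane}, arXiv:1101.3009.

\bibitem{Do} S.~K.~Donaldson, \emph{Boundary value problems for Yang--Mills fields}, J. Geom. Phys. \textbf{8} (1992), 89--122.

\bibitem{FMW} R.~Friedman, J.~W.~Morgan and E.~Witten, \emph{Principal $G$-bundles over elliptic curves}, Math. Res. Lett. \textbf{5} (1998), 97--118.

\bibitem{Ha} P.~R.~Halmos, \emph{Shifts on Hilbert spaces}, J. Reine Angew. Math. \textbf{208} (1961), 102--112.

\bibitem{Hu1} J.~E.~Humphreys, \emph{Linear algebraic groups}, Graduate Texts in Math. 21, Springer, 1975.

\bibitem{Hu2} J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

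\bibitem{PS} A.~Pressley and G.~Segal, \emph{Loop groups}, Oxford University Press, 1986.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of modern mathematical physics I: Functional analysis}, revised ed., Academic Press, 1980.

\bibitem{WM} N.~Wiener and P.~Masani, \emph{The prediction theory of multivariate stochastic processes, I}, Acta Math. \textbf{98} (1957), 111--150.

\bibitem{Wu} K.-R.~Wu, \emph{A Dirichlet problem in noncommutative potential theory}, arXiv:1804.05278.

\end{thebibliography}

\end{document}
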